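\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AM}{\mathscr{A}_{(M)}}
\newcommand{\Am}{\mathscr{A}^{-}_{(M)}}
\newcommand{\LM}{\Lambda_{(M)}(\N^d)}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Borel-Ritt problem on cones]{The Borel-Ritt problem in Beurling ultraholomorphic classes on cones in several variables}
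\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Borel-Ritt problem in the non-uniform Beurling spaces $\Am(\Gamma)$ for every weight sequence $M$ and every connected open cone $\Gamma$ in, or spread over, $\C^d$. To $\Gamma$ we attach an aperture $\gamma(\Gamma)$, defined by homogeneous plurisubharmonic functions. For log-convex $M$ with finite growth index $\gamma(M)$, the asymptotic Borel map is surjective if and only if it has a continuous linear right inverse, and this happens precisely when $\gamma(\Gamma)\leq\gamma(M)$. No convexity, pseudoconvexity or boundary regularity of $\Gamma$ is assumed. The case of sectors and strongly regular sequences is a theorem of Debrouwere \cite{D}.
\end{abstract}
\maketitle

\section{Introduction}
The Borel-Ritt problem asks whether every formal power series with prescribed growth is the asymptotic expansion of a holomorphic function obeying the corresponding bounds. On sectors, the answer depends on the opening. This was found by Ramis \cite{Ramis} for Gevrey classes and later extended to more general weights \cite{SV,Thilliez,JSS19,D}. In this article we determine the exact threshold for non-uniform Beurling classes on arbitrary cones in any dimension.

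By a \emph{cone over $\C^d$} we mean a connected Riemann domain $\pr:\Gamma\to\C^d\setminus\{0\}$ with a continuous action $(t,z)\mapsto tz$ of the multiplicative group $(0,\infty)$ such that $\pr(tz)=t\pr(z)$. Examples are the connected open cones in $\C^d\setminus\{0\}$ and, for $d=1$, the sectors
$$
S_\gamma=\{z\in\Sigma \mid |\operatorname{Arg}z|<\gamma\pi/2\},\qquad \gamma>0,
$$
of the Riemann surface $\Sigma$ of the logarithm. Coordinates, derivatives and the Euclidean norm $|z|$ are pulled back by $\pr$. We write $G\Subset\Gamma$ if $G$ is a connected open subcone whose base $G\cap\{|z|=1\}$ is relatively compact in $\Gamma$.

Let $M=(M_p)_{p\in\N}$ be a \emph{weight sequence}, that is, $M_p>0$ and $M_p^{1/p}\to\infty$. For a cone $G$, the \emph{uniform space} $\AM(G)$ consists of the holomorphic functions $f$ on $G$ with
$$
\|f\|_{G,n}:=\sup_{\alpha\in\N^d}\sup_{z\in G}\frac{n^{|\alpha|}|\partial^\alpha f(z)|}{\alpha!M_{|\alpha|}}<\infty,\qquad\forall n\in\Z_+ .
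$$
The \emph{non-uniform space} is
$$
\Am(\Gamma):=\varprojlim_{G\Subset\Gamma}\AM(G),
$$
and $\LM$ is the space of all families $c=(c_\alpha)_{\alpha\in\N^d}$ of complex numbers with
$$
\|c\|_n:=\sup_{\alpha\in\N^d}\frac{n^{|\alpha|}|c_\alpha|}{\alpha!M_{|\alpha|}}<\infty,\qquad\forall n\in\Z_+ .
$$
These are Fr\'echet spaces. The \emph{asymptotic Borel map} is
\begin{equation}\label{borel}
B:\Am(\Gamma)\to\LM,\quad f\mapsto(\partial^\alpha f(0))_{\alpha\in\N^d},
\end{equation}
where $\partial^\alpha f(0):=\lim_{t\to0^+}(\partial^\alpha f)(tz)$. This limit exists and is independent of $z$, because $\Gamma$ is connected and each derivative of $f$ is bounded on each $G\Subset\Gamma$.

Building on work of Thilliez \cite{Thilliez} and of Schmets and Valdivia \cite{SV}, Debrouwere proved the following theorem. The notions concerning weight sequences are recalled in Section \ref{sect-prelim}.

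\begin{theorem}[{\cite[Theorem 1.2]{D}}]\label{thm-D}
For a strongly regular weight sequence $M$, each of the following properties of $B:\Am(S_\gamma)\to\Lambda_{(M)}(\N)$ is equivalent to $\gamma\leq\gamma(M)$: it is surjective; it has a continuous linear right inverse.
\end{theorem}

For sectors, the hypotheses on the weights have been relaxed in several ways. Sequences that are only closed under derivation are treated in \cite{D-St} on a half-plane, and in \cite{JSS21,JMSS} on general sectors in the Roumieu case; see also \cite{Miguel}. Extension theorems of Beurling type with a loss of regularity are given in \cite{NRS}. In several variables, extension theorems are known on products of sectors \cite{Haraoka,LMS}, where one can work one variable at a time.

A general cone has no such product structure, and it has no evident opening. We propose the following substitute. Let $\tG$ be the envelope of holomorphy of $\Gamma$, to which the dilations extend. Write $\mathscr{P}_\gamma(\tG)$ for the set of plurisubharmonic (psh) functions $u\not\equiv-\infty$ on $\tG$ such that
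$$
u(z)<0,\qquad u(tz)=t^{-1/\gamma}u(z),\qquad z\in\tG,\ t>0 .
$$
We define the \emph{aperture} of $\Gamma$ as
$$
\gamma(\Gamma):=\inf\{\gamma>0\mid \mathscr{P}_\gamma(\tG)\neq\emptyset\},\qquad \inf\emptyset=\infty .
$$
We call $\Gamma$ \emph{degenerate} if some loop $[0,2\pi k]\ni\theta\mapsto e^{i\theta}a$, with $k\in\Z_+$ and $a\neq0$, lifts to a loop in $\tG$. Degenerate cones have infinite aperture. Our main result reads as follows; here $M^c$ is the largest log-convex minorant of $M$.

\begin{theorem}\label{intro}
Let $M$ be a weight sequence and let $\Gamma$ be a cone over $\C^d$. The following statements are equivalent:
\begin{itemize}
\item[$(i)$] $M$ is equivalent to $M^c$, $\Gamma$ is non-degenerate, and $\gamma(\Gamma)\leq\gamma(M^c)$.
\item[$(ii)$] $B:\Am(\Gamma)\to\LM$ is surjective.
\item[$(iii)$] $B:\Am(\Gamma)\to\LM$ has a continuous linear right inverse.
\end{itemize}
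\end{theorem}

If $M$ is log-convex and $\gamma(M)<\infty$, for instance if $M$ is strongly regular, then $(i)$ simply says that $\gamma(\Gamma)\leq\gamma(M)$. As $\gamma(S_\gamma)=\gamma$, Theorem \ref{thm-D} is a special case. By restriction, $(i)$ also gives a continuous linear right inverse with values in the uniform space $\AM(G)$ for every $G\Subset\Gamma$. For convex cones the criterion becomes elementary.

\begin{corollary}\label{cor-convex}
Let $M$ be a log-convex weight sequence and let $\Gamma\subsetneq\C^d$ be an open convex cone. The map \eqref{borel} is surjective, or equivalently has a continuous linear right inverse, if and only if no complex line through $0$ meets $\Gamma$ in a sector of opening greater than $\gamma(M)\pi$.
\end{corollary}

In general the threshold cannot be read off from sectors. We exhibit pseudoconvex cones in $\C^2$ of any prescribed finite aperture whose sections by complex lines through $0$ are arbitrarily narrow. We also exhibit a pseudoconvex cone in $\C^3$ of aperture $1$ that admits no homogeneous holomorphic map into $S_\beta$ for some $\beta>1$.

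The proof in \cite{D} rests on the Mittag-Leffler lemma and the $(DN)$-$(\Omega)$ splitting theorem. Ours uses pluripotential theory instead and does not rely on the one-dimensional case. After the preliminaries of Section \ref{sect-prelim}, we study the aperture and give the examples in Section \ref{sect-aperture}. Section \ref{sect-tools} states the classical tools that we need. The core of the article is Section \ref{sect-decay}. There we show that one gains strictly in the exponent $1/\gamma(\Gamma)$ on every $G\Subset\Gamma$, which is what settles the limit case $\gamma(\Gamma)=\gamma(M^c)$, and we use this gain to construct one holomorphic function that is very flat at the vertex and close to $1$ at infinity. In Section \ref{sect-main} we write down a right inverse in terms of this function and prove the necessity of $(i)$.

\section{Beurling ultraholomorphic classes on cones}\label{sect-prelim}
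In this section we fix our terminology, reduce the problem to Stein cones, and state the main result in a more precise form.

Two weight sequences $M$ and $N$ are \emph{equivalent} if $L^{-p-1}M_p\leq N_p\leq L^{p+1}M_p$ for some $L\geq1$ and all $p$. They then define the same spaces. A weight sequence $M$ is \emph{log-convex} if the quotients $m_p=M_p/M_{p-1}$, $p\in\Z_+$, are non-decreasing. The largest log-convex minorant of a weight sequence $M$ is the weight sequence
$$
M^c_p=\inf\{M_q^\theta M_r^{1-\theta}\mid q,r\in\N,\ \theta\in[0,1],\ p=\theta q+(1-\theta)r\}.
$$
For log-convex $M$, Thilliez's \emph{growth index} \cite{Thilliez} can be written as
$$
\gamma(M)=\sup\Big\{\gamma\geq0 \ \Big|\ \sup_{1\leq p\leq q}\frac{m_p}{m_q}\Big(\frac qp\Big)^{\gamma}<\infty\Big\}\in[0,\infty].
$$
The sequence $M$ is \emph{strongly regular} if it is log-convex, $\gamma(M)>0$, and $M_{p+q}\leq L^{p+q+1}M_pM_q$ for some $L$ and all $p,q$ (cf.\ \cite[Section 2]{JMSS}). In that case $\gamma(M)<\infty$.

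Let $\Gamma$ be a cone over $\C^d$. Its base is a connected manifold, so there is an increasing sequence of cones $G_k\Subset\Gamma$ such that every compact subset of $\Gamma$, and hence every $G\Subset\Gamma$, lies in some $G_k$. For $z\in\Gamma$ let $I(z)$ be the largest open interval containing $0$ on which $\theta\mapsto e^{i\theta}\pr(z)$ has a lift $\theta\mapsto e^{i\theta}z$ with value $z$ at $0$. We put
$$
e^\tau z:=e^{\re\tau}(e^{i\im\tau}z),\qquad \im\tau\in I(z).
$$
The map $(\tau,z)\mapsto e^\tau z$ is the local flow of the Euler field $\sum_j z_j\partial_j$. It is holomorphic and its domain is open. Its orbits are called \emph{leaves}. They are the connected components of the preimages in $\Gamma$ of the complex lines through $0$.

The envelope of holomorphy is a connected Stein Riemann domain $\tG$ over $\C^d$, together with a morphism $\Gamma\to\tG$ through which every $f\in\OO(\Gamma)$ has a unique extension $\tilde f\in\OO(\tG)$; see \cite{JP}. If $\Gamma$ is Stein, then $\tG=\Gamma$. The map $f\mapsto\tilde f$ is an isomorphism of Fr\'echet algebras that commutes with derivatives. Each dilation extends to an automorphism of $\tG$. The resulting action is continuous, since $t\mapsto\tilde f(t\,\cdot)\in\OO(\tG)$ is continuous for all $f$ and $\tG$ embeds in some $\C^N$.

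If a point of $\tG$ lies over $0$, it is fixed by the dilations, and by dilating a ball around it we see that $\tG=\C^d$. In that case $\Gamma$ is degenerate, and $e^\tau z$ has its usual meaning on $\tG$. In all other cases $\tG$ is again a cone.

\begin{lemma}\label{envelope}
Let $\Gamma$ be a cone and let $M$ be a weight sequence.
\begin{itemize}
\item[$(i)$] If $\Gamma$ is degenerate, every $f\in\OO(\Gamma)$ that is bounded on all $G\Subset\Gamma$ satisfies $f(tz)=f(z)$. In particular, $\Am(\Gamma)$ consists of constants.
\item[$(ii)$] If $\Gamma$ is non-degenerate, $f\mapsto\tilde f$ is a topological isomorphism of $\Am(\Gamma)$ onto $\Am(\tG)$ that commutes with $B$.
\end{itemize}
\end{lemma}
\begin{proof}
For each compact $\widetilde K\subset\tG$ there are a compact $K\subset\Gamma$ and $C>0$ such that $\sup_{\widetilde K}|\tilde f|\leq C\sup_K|f|$ for all $f\in\OO(\Gamma)$. Applying this to $f(t\,\cdot)$ gives
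\begin{equation}\label{hull}
\sup_{t\widetilde K}|\tilde f|\leq C\sup_{tK}|f|,\qquad t>0 .
\end{equation}
Applied to all derivatives of $f$, this proves $(ii)$.

If $\Gamma$ is degenerate, then $e^{2\pi ik}z=z$ for some $k\in\Z_+$ and some $z\in\tG$. Since $\pr$ is locally injective, the same holds for all nearby $z$. For these $z$ the function $\tau\mapsto\tilde f(e^\tau z)$ is entire, and it is bounded by \eqref{hull}. Hence it is constant, and $(i)$ follows from the identity theorem.
\end{proof}

To state the main result we use the polynomials
$$
P_p(x):=\sum_{k=0}^{p}\binom{2p}{k}x^k(1-x)^{2p-k},\qquad p\in\Z_+ .
$$

\begin{theorem}\label{main}
Let $M$ be a weight sequence, put $m_p=M^c_p/M^c_{p-1}$, and let $\Gamma$ be a cone over $\C^d$. The statements $(i)$--$(iii)$ of Theorem \ref{intro} are equivalent to each other and to the following one:
\begin{itemize}
\item[$(iv)$] There is $F\in\OO(\Gamma)$ such that
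\begin{equation}\label{T}
T(c)(z):=c_0+\sum_{p=1}^\infty P_p\big(F(m_pz)\big)\sum_{|\alpha|=p}\frac{c_\alpha}{\alpha!}z^\alpha
\end{equation}
defines a continuous linear right inverse $T:\LM\to\Am(\Gamma)$ of $B$.
\end{itemize}
\end{theorem}

\begin{remark}
Multiplying the $p$-th term of the series by a cut-off function adapted to $p$ is the classical device of Borel and Ritt. For Denjoy-Carleman classes on the real line it was made sharp by Petzsche \cite{Petzsche}. In \eqref{T} all the cut-offs come from a single function.
\end{remark}

\section{The aperture of a cone}\label{sect-aperture}
In this section we establish the basic properties of $\gamma(\Gamma)$ and compute it in examples. For any cone $G$, the set $\mathscr{P}_\gamma(G)$ is defined in the same way as $\mathscr{P}_\gamma(\tG)$. A map $\lambda:\Gamma\to S_\beta$ is called \emph{homogeneous} if $\lambda(tz)=t\lambda(z)$ for all $t>0$.

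\begin{lemma}\label{bounds}
Let $\Gamma$ be a cone and let $\beta,\gamma>0$.
\begin{itemize}
\item[$(i)$] If a function $e^{-\re\tau/\gamma}h(\im\tau)\not\equiv-\infty$ is negative and subharmonic on a horizontal strip of width $\beta\pi$, then $\gamma\geq\beta$.
\item[$(ii)$] The length of $I(z)$ is at most $\gamma(\Gamma)\pi$ for every $z\in\tG$, and hence for every $z\in\Gamma$. In particular, $\gamma(\Gamma)>0$, and $\gamma(\Gamma)=\infty$ if $\Gamma$ is degenerate.
\item[$(iii)$] If there is a homogeneous holomorphic map $\lambda:\Gamma\to S_\beta$, then $\gamma(\Gamma)\leq\beta$.
\item[$(iv)$] If $\mathscr{P}_\gamma(G)\neq\emptyset$ for all $G\Subset\Gamma$, then $\mathscr{P}_\gamma(\Gamma)\neq\emptyset$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ Suppose that $\gamma<\beta$. After a convolution we may assume that $h$ is smooth and negative, with $h''+\gamma^{-2}h\geq0$, on an interval $[y_0,y_0+\gamma\pi]$. This leads to the contradiction
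$$
0\leq\int_{y_0}^{y_0+\gamma\pi}(h''+\gamma^{-2}h)(y)\sin\frac{y-y_0}{\gamma}\,dy=\frac{h(y_0)+h(y_0+\gamma\pi)}{\gamma}<0 .
$$

$(ii)$ Let $u\in\mathscr{P}_\gamma(\tG)$ and suppose that $I(z)$ has length greater than $\beta\pi$. This is an open condition on $z$, so we may assume that $u(z)>-\infty$. Now apply $(i)$ to $\tau\mapsto u(e^\tau z)$.

$(iii)$ The function $g=\lambda^{-1/\beta}$ has positive real part. Since $\tilde g$ and $g$ have the same range, $-\re\tilde g\in\mathscr{P}_\beta(\tG)$.

$(iv)$ Choose $u_k\in\mathscr{P}_\gamma(G_k)$, normalized so that its maximum on a fixed closed ball in $G_1$ is $-1$. By the compactness theorem for subharmonic functions \cite[Theorem 3.2.12]{H-conv} and a diagonal argument, a subsequence converges in $L^1_{\mathrm{loc}}(\Gamma)$ to a psh function $u\not\equiv-\infty$. We have $u\leq0$, and $u\leq-1$ in the interior of the ball, so $u<0$ by the maximum principle. For each $t>0$ the psh functions $u(t\,\cdot)$ and $t^{-1/\gamma}u$ agree almost everywhere, and hence everywhere.
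\end{proof}

Parts $(ii)$ and $(iii)$ show that $\gamma(S_\gamma)=\gamma$ and, more generally, that $S_{\gamma_1}\times\dots\times S_{\gamma_d}$ has aperture $\min_j\gamma_j$. Both $\Sigma$ and $\C\setminus\{0\}$ have infinite aperture, but only the latter is degenerate. The rest of this section is not needed for the proof of Theorem \ref{main}. The next result, combined with Theorem \ref{intro}, gives Corollary \ref{cor-convex}.

\begin{proposition}
Let $\Gamma\subsetneq\C^d$ be an open convex cone and let $\beta\pi$ be the supremum of the openings of the sectors $\Gamma\cap\C z$, $z\in\Gamma$. Then $\gamma(\Gamma)=\beta\leq1$.
\end{proposition}
\begin{proof}
Since $0\notin\Gamma$, we have $\beta\leq1$, and $\gamma(\Gamma)\geq\beta$ by Lemma \ref{bounds}$(ii)$. An open convex sector of opening at most $\beta\pi$ is disjoint from its rotation by $\beta\pi$. Thus $\Gamma\cap e^{i\beta\pi}\Gamma=\emptyset$. By the Hahn-Banach theorem there is a complex linear form $\lambda$ with $\re\lambda>0$ and $\re(e^{i\beta\pi}\lambda)<0$ on $\Gamma$. Then $\pi/2-\beta\pi<\operatorname{Arg}\lambda<\pi/2$ on $\Gamma$, and Lemma \ref{bounds}$(iii)$ applies to a multiple of $\lambda$.
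\end{proof}

Neither of the bounds $(ii)$ and $(iii)$ in Lemma \ref{bounds} is sharp in general. The first example below is modelled on the worm domain of Diederich and Forn{\ae}ss \cite{DF}.

\begin{proposition}
\mbox{}
\begin{itemize}
\item[$(i)$] For all $\beta>0$ and $0<\eps<\pi$ there is a pseudoconvex cone in $\C^2$ of aperture $\beta$ whose non-empty sections by complex lines through $0$ are sectors of opening at most $2\eps$.
\item[$(ii)$] There are a pseudoconvex cone $\Gamma\subset\C^3$ with $\gamma(\Gamma)=1$ and a number $\beta>1$ such that no homogeneous holomorphic map $\Gamma\to S_\beta$ exists.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$ The map $(\tau,w)\mapsto(e^\tau,e^\tau w)$ is injective on the pseudoconvex domain
$$
\{(\tau,w)\in\C\times(\C\setminus\{0\})\mid|\im\tau|<\beta\pi/2,\ |\log|w|-\im\tau|<\eps\}.
$$
Its image $\Gamma$ is a pseudoconvex cone with the required sections, and $e^\tau\in S_\beta$ gives $\gamma(\Gamma)\leq\beta$. Let $u\in\mathscr{P}_\gamma(\Gamma)$, written in the coordinates $(\tau,w)$. Replacing $u$ by $\max_\theta u(\tau,e^{i\theta}w)$, we may assume that it depends only on $\tau$ and $|w|$. The curves $w=ce^{-i\tau}$, $|\im\tau|<\beta\pi/2$, with $|\log|c||<\eps$, fill $\Gamma$, so $u\not\equiv-\infty$ on one of them. On this curve $u=e^{-\re\tau/\gamma}u(i\im\tau,|c|e^{\im\tau})$. Hence $\gamma\geq\beta$ by Lemma \ref{bounds}$(i)$.

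$(ii)$ On $\C^2$ consider the psh function $r(w)=|w_1w_2(w_1-w_2)|^{1/4}|w|^{1/4}$, which vanishes on a union $Z$ of three lines. It is strictly psh off $Z$: the Levi form of $\log r$ vanishes only in the complex radial direction, and $\partial\log r$ does not vanish in that direction. Choose a smooth real function $\chi$ on $\PP^1$ that equals $1$ near $[1:1]$ and $0$ near $[1:0]$ and $[0:1]$. Put
$$
\Phi(w)=\chi([w])\re w_1+Cr(w),\qquad\Phi(0)=0 .
$$
We have $\Phi(tw)=t\Phi(w)$ for $t>0$, and the first term is pluriharmonic in a conic neighbourhood of $Z\setminus\{0\}$. So for large $C$ the function $\Phi$ is psh off the origin and, being continuous, on $\C^2$. For $w\in Z$ and $\xi\in\C$ we have $\Phi(\xi w)=\re(g(w)\xi)$, where $g=0$ on the axes and $g(s,s)=s$.

The function
$$
u(z_0,z')=\Phi(z'/z_0^2)-\re(1/z_0),\qquad z_0\in\C\setminus\{0\},\ z'\in\C^2,
$$
is continuous, psh and homogeneous of degree $-1$. Let $\Gamma$ be the component of $\{u<0\}$ that contains $(1,0,0)$. It is a pseudoconvex cone with $\gamma(\Gamma)\leq1$. Since $\Gamma\supset S_1\times\{0\}$, we get $\gamma(\Gamma)=1$.

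Suppose that $\lambda:\Gamma\to S_1$ is homogeneous and holomorphic, and put $k(w)=1/\lambda(1,w)$ for $w$ near $0$. For small $w\in Z$, the point $\xi^{-1}(1,w)$ belongs to $\Gamma$ whenever $\re((1-g(w))\xi)>0$. At these points $1/\lambda=k(w)\xi$ has positive real part. Hence $k/(1-g)$ is positive on $Z$ near $0$. Being holomorphic on each of the three lines, it equals $k(0)\neq0$ there. The two axes now give $dk(0)=0$, whereas the diagonal gives $k(s,s)=k(0)(1-s)$. This is a contradiction.

Finally, suppose that there were homogeneous holomorphic maps $\lambda_j:\Gamma\to S_{1+1/j}$ for all $j$. Normalize them by $|\lambda_j(1,0,0)|=1$. By Montel's theorem, a subsequence of $(\operatorname{Log}\lambda_j)_j$ converges locally uniformly to a function $L$ with $L(tz)=L(z)+\log t$ and $|\im L|\leq\pi/2$. As $L$ is open, $e^L$ maps $\Gamma$ into $S_1$, which we have just excluded.
\end{proof}

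\section{Three complex analytic tools}\label{sect-tools}
We state three classical theorems in the form in which we use them. The first is Kiselman's minimum principle.

\begin{theorem}[\cite{Kiselman}]\label{kiselman}
Let $D\subset\C^n\times\C$ be a pseudoconvex domain whose non-empty fibres $D_y=\{\tau\mid(y,\tau)\in D\}$ have the form $\R+iI_y$ with intervals $I_y$. If $v$ is psh on $D$ and independent of $\re\tau$, then $y\mapsto\inf_{\tau\in D_y}v(y,\tau)$ is psh, or identically $-\infty$, on the projection of $D$.
\end{theorem}

The second is the solution of the Levi problem, due to Oka over $\C^n$ (see \cite{JP}) and to Fujita \cite{Fujita} and Takeuchi \cite{Takeuchi} over $\PP^n$. For a point $z$ of a Riemann domain $X$ over $\C^n$, let $D(z)$ be the largest neighbourhood of $z$ that is mapped homeomorphically onto an open ball centred at $\pr(z)$, and let $\delta(z)$ be the radius of this ball.

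\begin{theorem}\label{levi}
\mbox{}
\begin{itemize}
\item[$(i)$] For a Riemann domain $X$ over $\C^n$, the following are equivalent: $X$ is Stein; $-\log\delta$ is psh; $\delta$ is bounded away from $0$ on the psh hull of each compact set.
\item[$(ii)$] A connected non-compact Riemann domain over $\PP^n$ is Stein if the preimage of each affine chart is Stein.
\end{itemize}
\end{theorem}

The third is H\"ormander's $L^2$ existence theorem. See \cite[Theorem 4.4.2]{H-scv} for open subsets of $\C^d$ and \cite[Chapter VIII, \S6]{Demailly} for the version on manifolds. Integrals are taken with respect to the pull-back of the Lebesgue measure.

\begin{theorem}\label{hormander}
Let $X$ be a Stein Riemann domain over $\C^d$ and let $\varphi$ be a continuous psh function on $X$. If $g$ is a smooth $\bar\partial$-closed $(0,1)$-form with $\int_X|g|^2e^{-\varphi}<\infty$, there is a smooth function $v$ with $\bar\partial v=g$ and $\int_X|v|^2e^{-\varphi}(1+|z|^2)^{-2}<\infty$.
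\end{theorem}

\section{Holomorphic functions with rapid decay on cones}\label{sect-decay}
Throughout this section, $\Gamma$ is a non-degenerate Stein cone over $\C^d$ and
$$
\rho_0:=1/\gamma(\Gamma)\in[0,\infty).
$$
Our goal is the following result.

\begin{theorem}\label{thm-F}
Let $\omega:[0,\infty)\to[0,\infty)$ be non-decreasing, with $\omega(t)=O(t^\rho)$ as $t\to\infty$ for every $\rho>\rho_0$. There is $F\in\OO(\Gamma)$ with the following property: for all $G\Subset\Gamma$ and $n\in\Z_+$ there is $C\geq1$ such that
\begin{equation}\label{F}
|F(z)|\leq Ce^{-\omega(n/|z|)},\qquad|1-F(z)|\leq\frac{C}{1+|z|},\qquad z\in G .
\end{equation}
\end{theorem}

We need three lemmas. The first provides a holomorphic substitute for $\log|z|$ and a dilation invariant exhaustion of the base. Its proof passes to the space of leaves, as Kiselman \cite{Kiselman} does for domains that are invariant under translations.

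\begin{lemma}\label{structure}
There are $\zeta\in\OO(\Gamma)$ and a continuous function $\psi:\Gamma\to[0,\infty)$ such that
\begin{itemize}
\item[$(i)$] $\zeta(tz)=\zeta(z)+\log t$ and $\psi(tz)=\psi(z)$ for all $z\in\Gamma$ and $t>0$;
\item[$(ii)$] $\psi-(\im\zeta)^2$ is psh;
\item[$(iii)$] $\{z\in\Gamma\mid|z|=1,\ \psi(z)\leq c\}$ is compact for every $c$.
\end{itemize}
\end{lemma}
\begin{proof}
STEP I: \emph{Moving leaves by matrices.} Put $\sigma(z)=\delta(z)/|z|$. As $0\notin\pr(\Gamma)$, we have $0<\sigma\leq1$. The function $-\log\sigma$ is continuous, dilation invariant and, by Theorem \ref{levi}$(i)$, psh. Therefore $-\log\sigma(e^\tau z)$ is a convex function of $\im\tau$.

For a $d\times d$ matrix $A$ with $\|A-\mathrm{Id}\|<\sigma(z)$, let $Az$ be the point of $D(z)$ over $A\pr(z)$. It depends holomorphically on $(A,z)$. We claim that
\begin{equation}\label{commute}
A(e^\tau z)=e^\tau(Az)\qquad\text{if }\ \|A-\mathrm{Id}\|<\min\{\sigma(z),\sigma(e^\tau z)\},
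\end{equation}
and in particular that the right-hand side is defined. Indeed, by convexity, $\|A-\mathrm{Id}\|<\sigma(e^{s\tau}z)$ for $0\leq s\leq1$. Hence $s\mapsto A(e^{s\tau}z)$ is a lift of $s\mapsto e^{s\tau}A\pr(z)$ that starts at $Az$.

STEP II: \emph{The space of leaves is a Riemann domain over $\PP^{d-1}$.} Let $Y$ be the set of leaves with the quotient topology. The quotient map $\varpi:\Gamma\to Y$ is open. A ball meets each complex line in a convex set, so two points of $D(z)$ that lie over the same line through $0$ belong to the same leaf. Thus the natural map $Y\to\PP^{d-1}$ is injective on $\varpi(D(z))$, and it is a local homeomorphism.

To see that $Y$ is Hausdorff, let $z_k\to z$ and $z'_k\to z'$ with $\varpi(z_k)=\varpi(z'_k)$. Then $z$ and $z'$ lie over the same line. Choose matrices $A_k\to\mathrm{Id}$ with $A_kz_k=z$ for large $k$. By \eqref{commute}, $A_kz_k'$ is on the leaf of $z$ for large $k$. Since $A_kz'_k\to z'$, it eventually belongs to $D(z')$, and hence to the leaf of $z'$. Thus $\varpi(z)=\varpi(z')$.

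STEP III: \emph{$Y$ is Stein.} If $d=1$, then $Y$ is a point. Let $d\geq2$. Cover $Y$ by open sets $U$ that are mapped homeomorphically onto balls $U'$ in affine charts and on which $\varpi$ has a holomorphic section $s_U:U\to\Gamma$. Since $\Gamma$ is non-degenerate, $(y,\tau)\mapsto e^\tau s_U(y)$ is a biholomorphic map of
$$
D_U=\{(y,\tau)\in U\times\C\mid\im\tau\in I(s_U(y))\}
$$
onto $\varpi^{-1}(U)$. As $Y$ is Hausdorff, $U$ is a component of the preimage of $U'$ in $Y$. So $\varpi^{-1}(U)$ is a component of the preimage of the Stein open set $U'$ in the Stein manifold $\Gamma$, and $D_U$ is pseudoconvex. Define
$$
\phi(y)=\inf\{-\log\sigma(z)\mid\varpi(z)=y\}\geq0 .
$$
Theorem \ref{kiselman}, applied to $\re\tau-\log\delta(e^\tau s_U(y))$, shows that $\phi-\log|s_U|$ is psh on $U$. The function $\log|s_U|$ is a local potential of the Fubini-Study form, so it is strictly psh. Hence $\phi$ is psh and non-constant, and $Y$ is not compact.

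If $\phi(y)<c$, then $y=\varpi(z)$ with $\sigma(z)>e^{-c}$. The set $\varpi(D(z))$ then contains a one-sheeted Fubini-Study ball around $y$ whose radius depends only on $c$. Over an affine chart with coordinate $w$, both $\phi$ and $|w|$ are bounded on the psh hull of any compact set. Therefore this hull has positive distance to the boundary. By Theorem \ref{levi}, $Y$ is Stein.

STEP IV: \emph{Conclusion.} Define $\tau_U\in\OO(\varpi^{-1}(U))$ by $z=e^{\tau_U(z)}s_U(\varpi(z))$; for $d=1$ take $U=Y$. The differences $\tau_U-\tau_V$ are constant on leaves and form a holomorphic cocycle on $Y$. Since $H^1(Y,\OO)=0$, there are $h_U\in\OO(U)$ such that the functions $\tau_U-h_U\circ\varpi$ glue to a function $\zeta\in\OO(\Gamma)$. It satisfies $\zeta(e^\tau z)=\zeta(z)+\tau$. Let $\eta\geq0$ be a continuous psh exhaustion function of $Y$ and put
$$
\psi=\eta\circ\varpi-\log\sigma+(\im\zeta)^2 .
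$$
Then $(i)$ and $(ii)$ hold.

For $(iii)$, let $|z_k|=1$ and $\psi(z_k)\leq c$. After passing to a subsequence, $\varpi(z_k)$ converges to a point $y$ of some $U$. Write $z_k=e^{\tau_k}w_k$, where $w_k=s_U(\varpi(z_k))\to w=s_U(y)$. Both $\re\tau_k=-\log|w_k|$ and $\im\tau_k=\im\zeta(z_k)-\im\zeta(w_k)$ are bounded, so we may assume that $\tau_k\to\tau$. Choose $A_k\to\mathrm{Id}$ with $A_kw_k=w$. Since $\sigma(z_k)\geq e^{-c}$, formula \eqref{commute} gives $e^{\tau_k}w=A_kz_k$, and thus $\sigma(e^{\tau_k}w)\geq e^{-c}/2$, for large $k$. Hence $\im\tau_k$ stays away from the endpoints of $I(w)$. So $e^\tau w$ is defined, and $z_k\to e^\tau w$.
\end{proof}

We fix $\zeta$ and $\psi$. The functions $\psi$, $\im\zeta$ and $\re\zeta-\log|z|$ are bounded on every $G\Subset\Gamma$. The point of the next lemma is the strict inequality $\rho>\rho_0$.

\begin{lemma}\label{gain}
For every $G\Subset\Gamma$ there are $\rho>\rho_0$, $C\geq1$ and a continuous psh function $u$ on $G$ such that
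$$
-C|z|^{-\rho}\leq u(z)\leq-C^{-1}|z|^{-\rho},\qquad z\in G.
$$
\end{lemma}
\begin{proof}
If $\rho_0=0$, take $u=-\re e^{-\rho\zeta}$, with $\rho>0$ so small that $\rho|\im\zeta|\leq1$ on $G$.

Now let $\gamma(\Gamma)<\infty$. Choose $0<\eps<\gamma(\Gamma)$ and $G'\Subset\Gamma$ such that $e^{i\theta}z$ is defined and belongs to $G'$ whenever $z\in\overline G$ and $|\theta|\leq\eps\pi/2$. Next choose $\gamma\in[\gamma(\Gamma),\gamma(\Gamma)+\eps)$ for which there is $u_0\in\mathscr{P}_\gamma(\Gamma)$. Let $\chi$ be a smooth probability density on the space of matrices, supported sufficiently close to $\mathrm{Id}$, and set
$$
u_1(z)=\int u_0(Az)\chi(A)\,dA,\qquad z\in G'.
$$
Then $u_1\in\mathscr{P}_\gamma(G')$. Moreover, $u_1$ is finite and continuous, because $u_0\in L^1_{\mathrm{loc}}$ and $A\mapsto Az$ is a submersion.

Put $\kappa=\eps/\gamma\in(0,1)$. For $z\in G$ and $\im\tau>0$ define
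$$
W(z,\tau)=\sup_{s\in\R}u_1\big(e^{-\eps\operatorname{Log}(-i(\tau+s))}z\big).
$$
As $s$ runs through $\R$, we have $-i(\tau+s)=(\im\tau)e^{i\theta}/\cos\theta$, with $\theta$ running through $(-\pi/2,\pi/2)$. The homogeneity of $u_1$ therefore gives
$$
W(z,\tau)=-(\im\tau)^\kappa w(z),\qquad\frac1{w(z)}:=\max_{|\theta|\leq\pi/2}\frac{(\cos\theta)^\kappa}{|u_1(e^{-i\eps\theta}z)|}.
$$
The function $w$ is positive and continuous on $\overline G$, and homogeneous of degree $-1/\gamma$. Thus $W$ is continuous. Being a supremum of psh functions, it is psh. Apply Theorem \ref{kiselman} to $\im\tau+W$ on the product of a ball in $G$ with the upper half-plane. It follows that
$$
u(z):=\inf_{y>0}\big(y-y^\kappa w(z)\big)=-(1-\kappa)\kappa^{\kappa/(1-\kappa)}w(z)^{1/(1-\kappa)}
$$
is psh on $G$. It is negative and continuous on $\overline G$, and homogeneous of degree $-\rho$, where $1/\rho=\gamma(1-\kappa)=\gamma-\eps<\gamma(\Gamma)$.
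\end{proof}

We now extend a truncation of $u$ to the whole cone, giving up negativity outside $G$.

\begin{lemma}\label{bump}
For every $G\Subset\Gamma$ there are $\rho>\rho_0$ and a continuous psh function $b$ on $\Gamma$ such that
\begin{itemize}
\item[$(i)$] $b\leq0$ on $G$ and $b\leq-1$ on $G\cap\{|z|\leq1\}$;
\item[$(ii)$] $(1+|z|)^\rho|b(z)|$ is bounded on every $G''\Subset\Gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $c$ with $\psi\leq c$ on $G$, and $G'\Subset\Gamma$ containing $\{\psi\leq c+3\}$. Let $u$ and $\rho$ be given by Lemma \ref{gain} for $G'$. After multiplying $u$ by a constant, we have $u\leq-2e^{-\rho\re\zeta}$. Put $h=-\log(1+e^{\rho\re\zeta})$ and $v=\max\{u,-2\}$. Then, for some $C>0$,
$$
-Ce^h\leq v\leq-2e^h\qquad\text{on }G'.
$$
Fix $N\geq\rho^2$ with $e^N>C+1$. The function $-\log(1+e^{\rho x})+Ny^2$ is subharmonic in $x+iy$. By Lemma \ref{structure}$(ii)$, $h+N\psi$ and $h+2N\psi$ are psh. Hence
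$$
b_1=v+e^{h+N(\psi-c)},\qquad b_2=e^{h+2N(\psi-c-1)}
$$
are continuous and psh on $G'$ and on $\Gamma$, respectively. We have $b_1>b_2$ on $\{\psi=c+1\}$ and $b_1<b_2$ on $\{\psi=c+2\}$. Therefore
$$
b=\begin{cases}b_1,&\psi\leq c+1,\\ \max\{b_1,b_2\},&c+1\leq\psi\leq c+2,\\ b_2,&\psi\geq c+2,\end{cases}
$$
is continuous and psh on $\Gamma$. It satisfies $b\leq-e^h$ on $G$. On every $G''\Subset\Gamma$ the function $be^{-h}$ is bounded, and $e^h$ is comparable to $(1+|z|)^{-\rho}$. So a positive multiple of $b$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-F}]
The function $\Omega(t)=\omega(t\log(e+t))$ satisfies the same hypotheses as $\omega$. We first construct a continuous psh function $V$ on $\Gamma$ such that
\begin{equation}\label{V}
\sup_{z\in G}\big(V(z)+\Omega(1/|z|)\big)<\infty,\qquad\forall G\Subset\Gamma .
\end{equation}
Let $(G_k)_{k\geq1}$ be the exhaustion from Section \ref{sect-prelim}, and let $b_k$ and $\rho_k>\rho_0$ be given by Lemma \ref{bump} for $G_k$. Since $\sum_j\Omega(2^{j+1})2^{-j\rho_k}<\infty$, there are positive integers $j_1<j_2<\cdots$ such that
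$$
\sum_{j\geq j_k}\Omega(2^{j+1})|b_k(2^jz)|\leq2^{-k},\qquad z\in G_k,\ |z|\geq1/k .
$$
The series
$$
V(z)=\sum_{k=1}^\infty\ \sum_{j_k\leq j<j_{k+1}}\Omega(2^{j+1})\,b_k(2^jz)
$$
thus converges locally uniformly on $\Gamma$, and $V$ is continuous and psh. Fix $l$. On $G_l$, the finitely many terms with $k<l$ are bounded and all the other terms are non-positive. If $z\in G_l$ and $2^{-j-1}<|z|\leq2^{-j}$ with $j\geq j_l$, the term with index $j$ is at most $-\Omega(2^{j+1})\leq-\Omega(1/|z|)$. For $|z|>2^{-j_l}$ the function $\Omega(1/|z|)$ is bounded. This proves \eqref{V}.

Let $\vartheta$ be a smooth function of $|z|$ that equals $0$ for $|z|\leq1$ and $1$ for $|z|\geq2$. By Lemma \ref{structure}$(iii)$, $\psi$ is proper on $\{1\leq|z|\leq2\}$. So if $g$ is a convex increasing function that grows fast enough, the psh function
$$
\varphi=2V-2\re(\zeta^2)+g\circ\psi
$$
satisfies $\int_\Gamma|\bar\partial\vartheta|^2e^{-\varphi}<\infty$. Theorem \ref{hormander} gives $v$ with $\bar\partial v=\bar\partial\vartheta$ and
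$$
\int_\Gamma|v|^2e^{-\varphi}(1+|z|^2)^{-2}<\infty .
$$
Put $F=\vartheta-v\in\OO(\Gamma)$.

Given $G\Subset\Gamma$, choose $0<\eps<1/2$ and $G'\Subset\Gamma$ such that $G'$ contains a one-sheeted ball of radius $\eps|z|$ around each $z\in G$. By \eqref{V}, on this ball we have
$$
\varphi\leq C-2\Omega(1/(2|z|))-(\log|z|)^2,
$$
with $C$ independent of $z$. If $|z|\leq1/2$ or $|z|\geq4$, then $v$ is holomorphic on the ball, and the mean value inequality gives
$$
|v(z)|^2\leq C'|z|^{-2d}(1+|z|)^4e^{-(\log|z|)^2}e^{-2\Omega(1/(2|z|))}\leq C''\,\frac{e^{-2\Omega(1/(2|z|))}}{(1+|z|)^2}.
$$
We have $F=-v$ for $|z|\leq1/2$ and $1-F=v$ for $|z|\geq4$, and $F$ is bounded on the rest of $G$. For each $n$, $\Omega(t/2)\geq\omega(nt)$ for large $t$. Hence \eqref{F} holds.
\end{proof}

\begin{remark}
Theorem \ref{thm-F} yields a version of Watson's lemma, which describes the aperture without reference to the envelope. \emph{For an arbitrary cone $\Gamma$ and $\rho>0$, there is a non-zero $f\in\OO(\Gamma)$ such that $|f(z)|e^{|z|^{-\rho}}$ is bounded on all $G\Subset\Gamma$ if and only if $\rho\leq1/\gamma(\Gamma)$.} For sufficiency, apply the theorem on $\tG$ with $\omega(t)=t^\rho$. Conversely, given $f$, the cone is non-degenerate by Lemma \ref{envelope}$(i)$. By \eqref{hull}, on each $G\Subset\tG$ we have $|\tilde f(z)|\leq Ce^{-c|z|^{-\rho}}$ for some $C,c>0$. The upper semicontinuous regularization of $\sup_{t>0}t^\rho\log|\tilde f(tz)/C|$ then belongs to $\mathscr{P}_{1/\rho}(G)$, and Lemma \ref{bounds}$(iv)$ applies.
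\end{remark}

\section{Proof of the main result}\label{sect-main}
We begin with the construction of the right inverse.

\begin{proposition}\label{sufficient}
Let $M$ be a log-convex weight sequence and let $\Gamma$ be a non-degenerate Stein cone with $\gamma(\Gamma)\leq\gamma(M)$. Then statement $(iv)$ of Theorem \ref{main} holds.
\end{proposition}
\begin{proof}
Consider the non-decreasing function
$$
\omega(t)=\sup_{p\geq1}\frac1p\sum_{j>p}\log^+\frac{tm_p}{m_j},\qquad t\geq0 .
$$
If $\rho>1/\gamma(\Gamma)$, then $1/\rho<\gamma(M)$. So there is $a>0$ with $m_j\geq a(j/p)^{1/\rho}m_p$ for all $j\geq p\geq1$, and
$$
\omega(t)\leq\int_0^\infty\log^+\frac{t}{as^{1/\rho}}\,ds=\frac{(t/a)^\rho}{\rho}.
$$
Let $F$ be given by Theorem \ref{thm-F} for this $\omega$. Put $\chi_0=1$ and $\chi_p(z)=P_p(F(m_pz))$ for $p\geq1$.

Fix $G\Subset\Gamma$. Choose $G'\Subset\Gamma$ and $0<\eps<1/\sqrt d$ such that $G'$ contains a one-sheeted polydisc of radius $\eps|z|$ around each $z\in G$. Let $n\in\Z_+$, let $C$ be the constant in \eqref{F} for $G'$ and $n$, and put $H=4C^2$. Since
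$$
1-P_p(x)=\sum_{k=p+1}^{2p}\binom{2p}{k}x^k(1-x)^{2p-k},
$$
we obtain, for $z\in G'$ and $q>p\geq1$,
$$
|\chi_p(z)|\leq\frac{H^p}{(1+m_p|z|)^p},\qquad
|1-\chi_p(z)|\leq H^pe^{-p\omega(n/(m_p|z|))}\leq H^p\prod_{j=p+1}^q\frac{m_j|z|}{n}.
$$
For $q\leq p$ we have $M_p\leq M_qm_p^{p-q}$ and $(1+m_p|z|)^{-p}\leq(m_p|z|)^{q-p}$. Hence, on $G'$,
\begin{equation}\label{chi}
\begin{aligned}
M_p|z|^p|\chi_p(z)|&\leq(Hn)^pn^{-q}M_q|z|^q,&&0\leq q\leq p,\\
M_p|z|^p|1-\chi_p(z)|&\leq(Hn)^pn^{-q}M_q|z|^q,&&q>p .
\end{aligned}
\end{equation}
These inequalities hold trivially for $p=0$ as well.

Let $c\in\LM$ and put $Q_p(z)=\sum_{|\alpha|=p}c_\alpha z^\alpha/\alpha!$. Take an integer $k\geq2dHn$. There are at most $d^p$ multi-indices of length $p$, so
$$
|Q_p(z)|\leq\|c\|_k(2Hn)^{-p}M_p|z|^p .
$$
By \eqref{chi} with $q=0$, the series $T(c)=\sum_pQ_p\chi_p$ converges uniformly on $G'$. As $G$ is arbitrary, $T(c)\in\OO(\Gamma)$. For $q\in\N$, the remainder
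$$
R_q:=T(c)-\sum_{p<q}Q_p=\sum_{p<q}Q_p(\chi_p-1)+\sum_{p\geq q}Q_p\chi_p
$$
satisfies $|R_q(z)|\leq2\|c\|_kn^{-q}M_q|z|^q$ on $G'$, again by \eqref{chi}. The Cauchy estimates give
$$
|\partial^\alpha R_q(z)|\leq2\|c\|_k\,\alpha!\,\eps^{-|\alpha|}(2/n)^qM_q|z|^{q-|\alpha|},\qquad z\in G .
$$
For $q=|\alpha|$ we have $\partial^\alpha R_q=\partial^\alpha T(c)$. Since $n$ is arbitrary and $\eps$ does not depend on it, $T:\LM\to\AM(G)$ is continuous. For $q=|\alpha|+1$ we have $\partial^\alpha R_q=\partial^\alpha T(c)-c_\alpha$, and letting $z\to0$ shows that $B(T(c))=c$.
\end{proof}

We turn to necessity. We extract psh functions from the open mapping theorem, a strategy familiar from the Borel problem on the real line (cf.\ \cite{MT}). The additional step here is to make these functions homogeneous.

\begin{proposition}\label{necessary}
Let $M$ be a weight sequence and let $\Gamma$ be a Stein cone such that $B:\Am(\Gamma)\to\LM$ is surjective. Then $M$ is equivalent to $M^c$ and $\gamma(\Gamma)\leq\gamma(M^c)$.
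\end{proposition}
\begin{proof}
STEP I: \emph{Extensions of monomials.} Let $G\Subset\Gamma$. Taylor's formula along rays gives
$$
\Big|f(z)-\sum_{|\alpha|<q}\frac{\partial^\alpha f(0)}{\alpha!}z^\alpha\Big|\leq\|f\|_{G,d}\,M_q|z|^q,\qquad f\in\Am(\Gamma),\ z\in G,\ q\in\N .
$$
By the open mapping theorem there are $k$ and $C$ such that each $c\in\LM$ has a preimage $f$ with $\|f\|_{G,d}\leq C\|c\|_k$. The jet $c$ of the monomial $z_j^p$ has $\|c\|_k=k^p/M_p$. Hence there are $H\geq1$ and functions $f_{j,p}\in\OO(\Gamma)$, for $1\leq j\leq d$ and $p\geq1$, such that on $G$
\begin{equation}\label{monomials}
\begin{aligned}
|f_{j,p}(z)|&\leq H^p\frac{M_q}{M_p}|z|^q,&&0\leq q\leq p,\\
|f_{j,p}(z)-z_j^p|&\leq H^p\frac{M_q}{M_p}|z|^q,&&q\geq p .
\end{aligned}
\end{equation}
The case $q=p$ of the second line follows from the first line after enlarging $H$.

STEP II: \emph{Log-convexity.} Let $q<p<r$ and write $p=\theta q+(1-\theta)r$. Since $\max_j|z_j|\geq|z|/\sqrt d$, adding the inequalities \eqref{monomials} gives
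$$
M_pt^p\leq(\sqrt dH)^p(M_qt^q+M_rt^r),\qquad t>0 .
$$
If we choose $t$ such that $M_qt^q=M_rt^r$, we get $M_p\leq2(\sqrt dH)^pM_q^\theta M_r^{1-\theta}$. Thus $M$ is equivalent to $M^c$. From now on we may therefore assume that $M$ is log-convex.

STEP III: \emph{A psh function on a shell.} There is nothing more to prove if $\gamma(M)=\infty$. Otherwise, let $\gamma>\gamma(M)$ and $\rho=1/\gamma$. By Lemma \ref{bounds}$(iv)$, it suffices to show that $\mathscr{P}_\gamma(G)\neq\emptyset$ for each $G\Subset\Gamma$. With $H$ as in \eqref{monomials}, put $L=2dH^2$ and $r_p=L/m_p$, and define
$$
v_p(z)=\frac1p\log\max_{1\leq j\leq d}\big|r_p^{-2p}f_{j,2p}(r_pz)-z_j^{2p}\big|,\qquad z\in G .
$$
This function is psh, and it is continuous with values in $[-\infty,\infty)$. Let $|z|=1$. Since $M_{2p}\geq M_pm_p^p$, the first line of \eqref{monomials} gives $r_p^{-2p}|f_{j,2p}(r_pz)|\leq(2d)^{-p}$, while $\max_j|z_j|^{2p}\geq d^{-p}$. Therefore
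\begin{equation}\label{lower}
v_p(z)\geq-\log(2d)\geq-\log L,\qquad z\in G,\ |z|=1 .
\end{equation}
For $q\geq2p$ we have $M_q\leq M_{2p}m_q^{q-2p}$. So the second line of \eqref{monomials} gives
\begin{equation}\label{upper}
v_p(z)\leq\log L+2\log|z|+\Big(\frac qp-2\Big)\log\frac{Lm_q|z|}{m_p},\qquad z\in G,\ q\geq2p .
\end{equation}

Put $b=4^\gamma$ and $K=\log L+2\log b>0$. As $\gamma>\gamma(M)$, the numbers $(m_p/m_q)^\rho q/p$, $1\leq p\leq q$, are unbounded. Since $m_p\leq m_q$, we can fix $p$ and $q$ such that
$$
q\geq4p,\qquad a^\rho\frac qp\geq8K,\qquad\text{where }a:=\frac{m_p}{eLm_q}<1 .
$$
Let $v=v_p-2K$. By \eqref{upper} with $2p$ in place of $q$, we have $v\leq-K$ for $|z|\leq b$. By \eqref{upper} with the chosen $q$, we have $v\leq-q/(2p)$ for $|z|=a$. Together with \eqref{lower}, this gives
\begin{equation}\label{peak}
|z|^\rho v(z)\geq-3K\ \text{ if }|z|=1,\qquad|z|^\rho v(z)\leq-4K\ \text{ if }|z|\in\{a,b\}.
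\end{equation}

STEP IV: \emph{Homogenization.} For $z\in G$ define
$$
u(z)=\max\{t^\rho v(tz)\mid a\leq t|z|\leq b\}=|z|^{-\rho}\max_{a\leq s\leq b}s^\rho v(sz/|z|).
$$
The function $u$ is finite, continuous, negative and homogeneous of degree $-\rho$. Let $z_0\in G$. By \eqref{peak}, the maximum defining $u(z_0)$ is attained at some $t_0$ with $a<t_0|z_0|<b$. Hence $u\geq t_0^\rho v(t_0\,\cdot)$ near $z_0$, with equality at $z_0$. It follows that $u$ satisfies the sub-mean value inequality on all small circles centred at $z_0$ in complex lines. Thus $u$ is psh, and $u\in\mathscr{P}_\gamma(G)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{intro} and \ref{main}]
If $\Gamma$ is degenerate, all four statements are false, by Lemma \ref{envelope}$(i)$. If $\Gamma$ is non-degenerate, then $\tG$ is a non-degenerate Stein cone with the same aperture, and by Lemma \ref{envelope}$(ii)$ we may replace $\Gamma$ by $\tG$. Now $(i)\Rightarrow(iv)$ is Proposition \ref{sufficient} applied to $M^c$, the implications $(iv)\Rightarrow(iii)\Rightarrow(ii)$ are immediate, and $(ii)\Rightarrow(i)$ is Proposition \ref{necessary}.
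\end{proof}

\end{document}
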